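\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Le}{\mathcal{S}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\sy}{\mathfrak{s}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Physics-to-gauge conversion at dynamical horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In matterless 2D dilaton gravity a Killing horizon converts one physical canonical pair into gauge. Bergamin, Grumiller, Kummer and Vassilevich conjectured that the physical phase space also shrinks when matter falls through a trapping horizon. We prove this for scalar matter, and then extend it to Einstein gravity in $D$ dimensions without any symmetry. On every growing spacelike dynamical horizon the boundary conditions are, up to displacements of the horizon, first class constraints. They generate infinitely many gauge transformations between any two cross sections, and all but a finite-dimensional space of these are physical for a generic boundary. The past of a perturbed horizon is pure gauge apart from finitely many angular momenta. Vacuum black holes that absorb gravitational waves are included.
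\end{abstract}

\section{Introduction}\label{se:1}

Boundary conditions do more than make an action differentiable. They select the variations on which the symplectic form is evaluated, and thereby decide which variations are its null directions, i.e., gauge. For black holes (BHs) 't~Hooft has suggested that lost information is represented by local gauge degrees of freedom on the horizon \cite{tHooft}.

Bergamin, Grumiller, Kummer and Vassilevich \cite{BGKV} found such an effect in 2D dilaton gravity without matter. A generic boundary carries one canonical pair, the mass and its conjugate, while a Killing horizon carries none. Since nothing falls into the BH in that model, they proposed boundary conditions for a trapping horizon with matter and conjectured that the physical phase space is again reduced.

Their result was discussed further in \cite{BG,GM}, where \cite{GM} again asks for the inclusion of matter, and it was extended to supergravity in \cite{sugra}. In higher dimensions the closest result known to us is that of Adami et al.\ \cite{Adami}: one tower of surface charges becomes trivial on a non-expanding null boundary. There, too, no radiation crosses the horizon. For horizons with flux Booth and Fairhurst \cite{BF1} constructed an action and a Hamiltonian, with boundary conditions that fix the normal connection and thus differ from ours. Ashtekar, Paraizo and Shu \cite{APS} recently obtained a first law on such horizons by phase space methods. These two works are concerned with charges and balance laws.

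Here we establish the conversion in the presence of flux. In 2D the constraints are solved exactly, which settles the conjecture of \cite{BGKV} for scalar matter. Our main result concerns Einstein gravity in $D\geq3$ dimensions with $n_s\geq0$ scalar fields. It assumes neither symmetry nor closeness to a stationary BH. Instead of a single pair,
\begin{equation}\label{eq:n}
n=\tfrac12D(D-3)+n_s
\end{equation}
pairs of \emph{functions on the horizon} are removed, as many as there are propagating fields. The precise statements are R1--R5 in section \ref{se:6}.

The difficulty for $D>2$ is that the gauge modes must solve an underdetermined system of partial differential equations with prescribed support. We study the transposed system, as is customary for the ordinary Einstein constraints \cite{Moncrief,gluing}. The idea of recovering its solutions from an ordinary differential equation and transposing the resulting formula is developed in general in \cite{IMOT}. The step specific to horizons is to derive such an equation, although the flux may vanish on parts of every cross section.

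In section \ref{se:2} we treat dilaton gravity. Sections \ref{se:3} and \ref{se:4} provide the boundary terms and the constraints in $D$ dimensions. The symmetries of the boundary conditions are studied in section \ref{se:5}, the reduced phase space in section \ref{se:6}, and section \ref{se:7} contains a discussion. Two appendices give the decomposition of the constraints and the construction of finite gauge transformations. All fields are smooth, the signature is mostly plus and $8\pi G=1$.

\section{Dilaton gravity with matter}\label{se:2}

Consider scalars $\phi=(\phi^1,\dots,\phi^{n_s})$ with an arbitrary coupling $f(X)>0$ to the dilaton,
\begin{equation}
S=\frac12\int\dd^2x\sqrt{-g}\,\big[XR-U(X)(\nabla X)^2-2V(X,\phi)-f(X)(\nabla\phi)^2\big]\,.
\end{equation}
Let $\ell$ and $\underline\ell$ be outgoing and ingoing future null vectors with $\ell\cdot\underline\ell=-1$. On a future trapping horizon $\ell X=0$ and $\underline\ell X<0$. There the equations of motion (EOM) give
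\begin{equation}
\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu X=-f|\ell\phi|^2\,,\qquad
\underline\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu X=V\,.
\end{equation}
We take a segment $\Ho$, $t_1\leq t\leq t_2$, which is outer, $V<0$, and growing, $\dot X\equiv\partial_tX>0$. After a boost its tangent reads $\partial_t=a\ell-\underline\ell$, and $\partial_t(\ell X)=0$ becomes
\begin{equation}
af|\ell\phi|^2=-V\,.
\end{equation}
Hence $a>0$: the horizon is necessarily spacelike \cite{Hayward}.

We therefore describe solutions by their data on a smooth spacelike surface $\Ho\cup\Sigma$, where the exterior part $\Sigma$ is attached at $t=t_2$. The region outside the horizon is the past Cauchy development of this surface. The symplectic form splits as $\Omega=\Omega_\Ho+\Omega_\Sigma$. At the outer end of $\Sigma$ any conditions may be imposed for which $\Omega_\Sigma$ converges.

With the spatial metric $N^2\dd t^2$, the future unit normal $\tau$ and the momenta $p_N=-\tau X$, $p_X$, $\pi$ conjugate to $N,X,\phi$, the constraints read
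\begin{align}
G_\perp&=-p_Xp_N-\tfrac12NUp_N^2+\partial_t\frac{\dot X}{N}+\frac{U\dot X^2}{2N}+NV+\frac{|\pi|^2+f^2|\dot\phi|^2}{2Nf}\,,\\
G_\parallel&=p_X\dot X-N\dot p_N+\pi\cdot\dot\phi\,.
\end{align}
The proposal of \cite{BGKV} is to set $X^-\propto\ell X$ to zero and to prescribe the dilaton and the Zweibein component $e_0^-$ along the boundary. The last condition only fixes the Lorentz frame, and $N$ remains free because $e_0^+$ does. The first one means $p_N=\dot X/N$. Then $NG_\perp+G_\parallel=0$ and $G_\parallel=0$ are equivalent to
\begin{equation}\label{eq:sol2}
N^2=-\frac{|\pi+f\dot\phi|^2}{2fV}\,,\qquad
p_X=\frac{N\dot p_N-\pi\cdot\dot\phi}{\dot X}\,.
\end{equation}
For spherically reduced gravity the first relation is known from \cite{BI}. For given $X(t)$ the functions $\phi(t),\pi(t)$ are thus arbitrary, up to the open conditions $V<0$ and $\pi+f\dot\phi\neq0$. The symplectic potential of the horizon becomes
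\begin{equation}\label{eq:theta2}
\int_\Ho\dd t\,(p_N\delta N+p_X\delta X+\pi\cdot\delta\phi)
=\delta\int_\Ho\dd t\,\dot X\ln N+\int_\Ho\dd t\,\pi\cdot\delta\phi\,.
\end{equation}
This is also the contribution of $\Ho$ to the variation of the canonical action. The first term is cancelled by a boundary term. The second requires a condition on the matter fields, as it does at a generic boundary. We take $\phi=\phi_b(t)$ in both cases.

\paragraph{Generic boundary conditions}
Conditions on a timelike boundary, together with their time derivatives, restrict Cauchy data only at the end of the slice. All variations that solve the linearised constraints and vanish near the ends are admitted. For $\epsilon(t)$ supported inside $\Ho$, equation \eqref{eq:sol2} provides two such variations, $u_\epsilon$ with $(\delta\phi,\delta\pi)=(0,\epsilon)$ and $u'_\epsilon$ with $(\delta\phi,\delta\pi)=(\epsilon,0)$. Since $\Omega(u_\epsilon,u'_\epsilon)=\int\dd t\,|\epsilon|^2$, both are physical whenever $\epsilon\neq0$.

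\paragraph{Horizon boundary conditions}
Now $\phi(t)-\phi_b(t)\approx0$ is a constraint on the Cauchy data for each $t$. By \eqref{eq:theta2} these constraints commute and generate the $u_\epsilon$, and on the constraint surface $\Omega=\Omega_\Sigma$. The finite gauge transformations replace $\pi$ by any function with the same Taylor series at $t_2$ and with $\pi+f\dot\phi_b\neq0$. The remaining data on $\Ho$ follow from \eqref{eq:sol2}, and those on $\Sigma$ do not change. For Neumann or Robin conditions $\Omega_\Ho$ vanishes as well, and it is $\phi(t)$ that becomes arbitrary.

Thus \emph{the horizon phase space arises from the generic one by a reduction that removes all the pairs $(\phi(t),\pi(t))$, $t_1<t<t_2$.} This proves the conjecture, but the mechanism differs from the matterless one. A vector $A\ell+B\partial_t$ changes $X$ by $B\dot X$ and $\ell X$ by $-Af|\ell\phi|^2$, so no diffeomorphism along the horizon survives. Neither does a Lorentz transformation, because $e_0^-\neq0$.

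\section{Boundary terms in $D$ dimensions}\label{se:3}

From now on the Lagrangian is $\frac12R-\frac12(\partial\phi)^2-V(\phi)$, where $V$ may include a cosmological constant. The Cauchy surface is again $\Ho\cup\Sigma$, with $\Ho=[t_1,t_2]\times\Le$ and $\Le$ closed and connected. The metric on $\Ho$ is
\begin{equation}
\gamma=N^2\dd t^2+q_{ij}(\dd y^i+s^i\dd t)(\dd y^j+s^j\dd t)\,.
\end{equation}
The symbols $\nabla$, $\dv$, $\Delta$ and $\tr$ refer to the metric $q$ of the leaves $t=\mathrm{const}$. Their area element is $\mu=\sqrt{\det q}$ and their outward unit normal in $\Ho$ is $\nu=(\partial_t-s)/N$. We set
\begin{equation}
k=\tfrac12(\dot q-\mathcal L_sq)\,,\qquad h=\tr k\,,\qquad\pi=N\,\tau\phi\,,
\end{equation}
and decompose the extrinsic curvature $K=\frac12\mathcal L_\tau\gamma$ as
\begin{equation}
\Pi_{ij}=NK_{ij}\,,\qquad\omega_i=K_{\nu i}-\nabla_i\ln N\,,\qquad
\kappa=NK_{\nu\nu}-(\partial_t-s)\ln N\,.
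\end{equation}
The quantity $\vartheta=\tr\Pi+h$ is the expansion of the outgoing null normal $N(\tau+\nu)$.

The canonical potential $\Theta_\Ho=\int\sqrt\gamma\,[\frac12(K^{ab}-K\gamma^{ab})\delta\gamma_{ab}+\tau\phi\cdot\delta\phi]$ reads
\begin{multline}
\Theta_\Ho=\int_\Ho\mu\Big[(h-\vartheta)\,\delta\ln N+K_{\nu i}\delta s^i\\
+\tfrac12\big(\Pi^{ij}-(NK_{\nu\nu}+\tr\Pi)q^{ij}\big)\delta q_{ij}+\pi\cdot\delta\phi\Big]\,.
\end{multline}
In the first term we split off a total variation, insert $\mu h=\dot\mu-\partial_i(\mu s^i)$ and integrate by parts. This yields
\begin{equation}\label{eq:theta}
\Theta_\Ho=\delta\int_\Ho\mu(h-\vartheta)\ln N+\langle P,\delta Q\rangle-\Big[\oint\ln N\,\delta\mu\Big]_{t_1}^{t_2}\,,
\end{equation}
where $\langle\,,\rangle$ denotes contraction and integration over $\Ho$, and
\begin{align}
&\text{coordinates:}&Q&=\big(q_{ij},\ \phi,\ s^i,\ \mu\vartheta\big)\,,\\
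&\text{momenta:}&P&=\big(\tfrac12\mu[\Pi^{ij}-(\kappa+\tr\Pi)q^{ij}],\ \mu\pi,\ \mu\omega_i,\ \ln N\big)\,.\label{eq:P}
\end{align}
The change of variables is invertible because $Q$ determines $\tr\Pi=\vartheta-h$. Similar pairs are familiar from null hypersurfaces \cite{HF}.

The \emph{horizon boundary conditions} fix all the coordinates,
\begin{equation}\label{eq:bc}
q=q_b(t,y)\,,\qquad\phi=\phi_b(t,y)\,,\qquad s=0\,,\qquad\vartheta=0\,.
\end{equation}
They are the conditions of section \ref{se:2} with the dilaton replaced by the leaf metric. Again $N$ is free, and subtracting $\int\mu h\ln N$ from the canonical action removes its variation at $\Ho$.

On the surface \eqref{eq:bc} we define $a=N^2/2$, $\ell=(\tau+\nu)/N$ and
\begin{equation}
\sigma=\frac{\Pi+k}{2a}\,,\qquad\chi=\frac{\pi+\dot\phi}{2a}\,,\qquad F=|\sigma|^2+|\chi|^2\,.
\end{equation}
The traceless tensor $\sigma$ is the shear of $\ell$, and $\chi=\ell\phi$, so $F$ is the null energy flux of gravitational waves and matter. Our only assumptions on the horizon are
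\begin{equation}\label{eq:hyp}
h>0\,,\qquad F\text{ does not vanish identically on any leaf}.
\end{equation}
These conditions define a growing spacelike dynamical horizon segment in \cite{AK}, except that we do not restrict the dimension or topology of $\Le$. Any such segment obeys \eqref{eq:bc} for suitable $q_b,\phi_b$, since $s=0$ is a choice of coordinates. Zeros of $F$ must be allowed: a traceless symmetric tensor on a two-sphere always vanishes somewhere, so $F>0$ would exclude vacuum BHs in four dimensions.

\section{Constraints on the horizon}\label{se:4}

A spacetime vector along $\Ho$ is written as $\xi=A\ell+B\partial_t+Y$, with $Y$ tangent to the leaves. The displacement $\delta_\xi$ of the Cauchy data is generated by the smeared constraint $G[\xi]$. For compactly supported variations of a solution Hamilton's equations state that
\begin{equation}\label{eq:ham}
\delta G[\xi]=\langle\delta P,\delta_\xi Q\rangle-\langle\delta_\xi P,\delta Q\rangle\,.
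\end{equation}
If \eqref{eq:bc} holds, then $G[\xi]=\int\mu\,(AG_1+BG_2+Y\cdot G_3)$ with
\begin{align}
G_1&=aF-\rho-\dv\omega+|\omega|^2\,,\qquad\rho=\tfrac12R_q-\tfrac12|\nabla\phi|^2-V\,,\label{eq:G1}\\
G_2&=\Pi\cdot k+\pi\cdot\dot\phi-h\kappa-\dot h-\dv(\nabla a+2a\omega)\,,\label{eq:G2}\\
G_3&=\pi\cdot\nabla\phi-\dv\Pi+\nabla(\kappa-h)-\dot\omega-h\omega\,.\label{eq:G3}
\end{align}
Equivalent equations can be found in \cite{Korz,BF2}. They are derived in our conventions in appendix \ref{app:A}.

Let $u=\delta P$ be a variation at fixed $Q$, so that $\delta\Pi$ is traceless. We write $\Do u=\mu(\delta G_1,\delta G_2,\delta G_3)$, where
\begin{align}
\delta G_1&=\sigma\cdot\delta\Pi+\chi\cdot\delta\pi-F\delta a-\dv\delta\omega+2\omega\cdot\delta\omega\,,\nonumber\\
\delta G_2&=k\cdot\delta\Pi+\dot\phi\cdot\delta\pi-h\delta\kappa-\dv(\nabla\delta a+2\omega\,\delta a+2a\,\delta\omega)\,,\label{eq:D}\\
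\delta G_3&=\delta\pi\cdot\nabla\phi-\dv\delta\Pi+\nabla\delta\kappa-\delta\dot\omega-h\,\delta\omega\,.\nonumber
\end{align}
By \eqref{eq:ham} the transpose of $\Do$ is the operator $\Ko\xi=\delta_\xi Q$. Partial integration of \eqref{eq:D} and comparison with \eqref{eq:P} give its components,
\begin{align}
\tfrac12\delta_\xi q_{ij}&=\nabla_{(i}Y_{j)}+A\sigma_{ij}+Bk_{ij}\,,\label{eq:K1}\\
\delta_\xi\phi&=Y\cdot\nabla\phi+A\chi+B\dot\phi\,,\label{eq:K2}\\
\delta_\xi s^i&=\dot Y^i+\nabla^iA+2A\omega^i+2a\nabla^iB\,,\label{eq:K3}\\
\delta_\xi\vartheta/(2a)&=LB-FA\,.\label{eq:K4}
\end{align}
Here $L=-\Delta+2\omega\cdot\nabla$. A star will denote the adjoint on a leaf, so $L^*A=-\Delta A-2\dv(A\omega)$.

\section{Symmetries}\label{se:5}

Two kinds of transformations preserve the boundary conditions,
\begin{equation}
\sy=\{\xi\in C^\infty:\Ko\xi=0\}\,,\qquad\gm=\{u\in C_c^\infty:\Do u=0\}\,.
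\end{equation}
By $C_c^\infty$ we mean smooth fields on $\Ho$ that vanish near both end leaves. The space $\sy$ consists of the residual diffeomorphisms, and $\gm$ will turn out to contain the new gauge modes. We analyse both by reconstructing an arbitrary $\xi$ from $\Ko\xi$. Only \eqref{eq:bc} and \eqref{eq:hyp} are used in this section, and not the constraints of the background.

\subsection{Evolution of the parameters}

A \emph{leaf operator} is a smooth family of operators acting on each leaf separately. Those needed here are built from differential operators, smoothing operators of finite rank and inverses of elliptic operators. We write $\simeq$ for equality up to $O\Ko\xi$, where $O$ is a polynomial in $\partial_t$ whose coefficients are leaf operators. Both $O$ and its transpose preserve smoothness and do not enlarge supports in $t$. Such relations hold for all $\xi$ and may be differentiated.

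Equation \eqref{eq:K3} gives
\begin{equation}\label{eq:Ydot}
\dot Y\simeq-\nabla A-2A\omega-2a\nabla B\,.
\end{equation}
The trace of \eqref{eq:K1} is $\dv Y+hB\simeq0$. Differentiating it with the help of $\partial_t\dv Y=\dv\dot Y+Y\cdot\nabla h$ we find
\begin{equation}\label{eq:Bdot}
\dot B\simeq\mathcal B\xi\equiv h^{-1}\big(-L^*A+2\dv(a\nabla B)-Y\cdot\nabla h-\dot hB\big)\,.
\end{equation}
Next we differentiate \eqref{eq:K1} and \eqref{eq:K2} and insert \eqref{eq:Ydot} and \eqref{eq:Bdot}. This expresses $\sigma\dot A$ and $\chi\dot A$ through at most two leaf derivatives of $\xi$. Contraction with $\sigma$ and $\chi$ yields
\begin{equation}\label{eq:FA}
F\dot A\simeq\mathcal N\xi\,,
\end{equation}
where $\mathcal N$ is a differential leaf operator of order two \emph{whose coefficients vanish wherever $F$ does}. Finally, the $t$-derivative of \eqref{eq:K4} becomes a relation without $t$-derivatives of $\xi$,
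\begin{equation}\label{eq:M}
\mathcal M\xi\equiv L\mathcal B\xi+\dot LB-\mathcal N\xi-\dot FA\simeq0\,.
\end{equation}

We cannot divide \eqref{eq:FA} by $F$. The missing information on $\dot A$ is contained in \eqref{eq:M}. Let
\begin{equation}\label{eq:M0}
\mathcal M_0A=\mathcal M(A,0,0)=-Lh^{-1}L^*A-\mathcal N(A,0,0)-\dot FA\,.
\end{equation}
Differentiating \eqref{eq:M} and using \eqref{eq:Ydot} and \eqref{eq:Bdot} once more gives $\mathcal M_0\dot A\simeq\mathcal N'\xi$ with a differential leaf operator $\mathcal N'$. Therefore
\begin{equation}\label{eq:Adot}
(\mathcal M_0^*\mathcal M_0+F)\dot A\simeq(\mathcal M_0^*\mathcal N'+\mathcal N)\xi\,.
\end{equation}

The operator on the left is elliptic and self-adjoint. To see that it is invertible on every leaf, let $\psi$ be in its kernel. Then $\mathcal M_0\psi=0$, and $\psi$ vanishes on the open set $\{F>0\}$, which is not empty by \eqref{eq:hyp}. The last two terms of \eqref{eq:M0}, applied to $\psi$, vanish on that set because $\psi$ does. They vanish on its complement because their coefficients do; note that $F$ is a sum of squares, so $\dot F=0$ at its zeros. Hence $Lh^{-1}L^*\psi=0$. By the strong maximum principle $h^{-1}L^*\psi$ is constant, and $\oint\mu L^*\psi=0$ shows that the constant is zero. Thus $\psi$ solves a second order elliptic equation and vanishes on an open set. Unique continuation \cite{Aronszajn} implies $\psi=0$.

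Equations \eqref{eq:Ydot}, \eqref{eq:Bdot} and \eqref{eq:Adot} now combine to
\begin{equation}\label{eq:ode}
\dot\xi\simeq\mathcal A\xi
\end{equation}
with a leaf operator $\mathcal A$.

\subsection{Reduction to finitely many modes}

Three consequences of the relations above are
\begin{align}
\mathcal E_Y\xi&\equiv\Delta(2\dv-\nabla\tr)\big(\tfrac12\mathcal L_Yq+A\sigma+Bk\big)=\Delta^2Y+\dots\simeq0\,,\nonumber\\
\mathcal E_B\xi&\equiv-\Delta(LB-FA)=\Delta^2B+\dots\simeq0\,,\\
\mathcal E_A\xi&\equiv-h\mathcal M\xi-2a\,\mathcal E_B\xi=\Delta^2A+\dots\simeq0\,.\nonumber
\end{align}
The dots contain at most three leaf derivatives of $\xi$. In the last line we used that the leading part of $-h\mathcal M\xi$ is $\Delta^2A+2a\Delta^2B$. So $\mathcal E\xi\simeq0$ for a differential leaf operator $\mathcal E$ with principal part $\Delta^2$.

Fix a reference metric on $\Le$. G\aa rding's inequality gives, uniformly in $t$,
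\begin{equation}
(\mathcal E\xi,\xi)_{L^2}\geq2c_0\|\xi\|^2_{H^2}-\lambda\|\xi\|^2_{L^2}\,,\qquad c_0,\lambda>0\,.
\end{equation}
Let $\Lambda$ project onto finitely many low eigenmodes of the reference Laplacian, enough to ensure $\lambda\|(1-\Lambda)\xi\|^2_{L^2}\leq c_0\|\xi\|_{H^2}^2$. Then $\mathcal E+\lambda\Lambda$ is coercive and hence invertible. With $c=\Lambda\xi$ we have $\xi\simeq\lambda(\mathcal E+\lambda\Lambda)^{-1}c$, and therefore
\begin{equation}\label{eq:W}
\xi=\mathcal Wc+O_1\Ko\xi\,,\qquad\mathcal Wc\equiv c+\lambda(1-\Lambda)(\mathcal E+\lambda\Lambda)^{-1}c\,.
\end{equation}
Applying $\Lambda$ to \eqref{eq:ode} leads to a finite system of ordinary differential equations,
\begin{equation}\label{eq:c}
\dot c=\Lambda\mathcal A\mathcal W\,c+O_2\Ko\xi\,.
\end{equation}

Let $\Phi(t)$ be a fundamental matrix of the homogeneous system. Choose a smooth function $\eta(t)$ equal to $1$ near $t_1$ and to $0$ near $t_2$. Variation of constants gives
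\begin{equation}\label{eq:duh}
\Phi^{-1}c\,(t)=-\int\dd t'\,\dot\eta\,\Phi^{-1}c+\int\dd t'\,[\theta(t-t')-\eta(t')]\,(\Phi^{-1}O_2\Ko\xi)(t')\,,
\end{equation}
with the step function $\theta$. Inserting this into \eqref{eq:W} we obtain the reconstruction formula
\begin{equation}\label{eq:rec}
\xi=\sum_{\alpha}\zeta_\alpha\langle\xi,j_\alpha\rangle+\mathcal I\Ko\xi\,.
\end{equation}
The finitely many $\zeta_\alpha$ are the columns of $\mathcal W\Phi$. They are smooth, and linearly independent because $\Lambda\mathcal Wc=c$. The $j_\alpha$ contain the factor $\dot\eta$ and thus lie in $C_c^\infty$. The operator $\mathcal I$ preserves smoothness.

The transpose of the integral kernel in \eqref{eq:duh} maps a function $g$ to $\int_{t'}^{t_2}g-\eta(t')\int_{t_1}^{t_2}g$, which vanishes near both ends if $g$ does. Hence $\mathcal I^T$ preserves $C_c^\infty$, and the transpose of \eqref{eq:rec} reads
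\begin{equation}\label{eq:recT}
j=\sum_\alpha j_\alpha\langle\zeta_\alpha,j\rangle+\Do\mathcal I^Tj\,,\qquad j\in C_c^\infty\,.
\end{equation}

\subsection{Consequences}\label{se:cons}

\paragraph{Residual diffeomorphisms}
By \eqref{eq:rec}, $\sy$ lies in the span $Z$ of the $\zeta_\alpha$. Thus
\begin{equation}\label{eq:fin}
\dim\sy<\infty\,.
\end{equation}

\paragraph{Sources}
For $j\in C_c^\infty$ we claim that
\begin{equation}\label{eq:solve}
j=\Do u\ \text{ for some }u\in C_c^\infty\quad\Longleftrightarrow\quad\langle\zeta,j\rangle=0\ \text{ for all }\zeta\in\sy\,.
\end{equation}
Necessity follows from $\Do^T=\Ko$. For sufficiency note that $\Ko$ is injective on $Z/\sy$. So there is a finite-dimensional space $\mathcal U\subset C_c^\infty$ which the map $u\mapsto\langle u,\Ko\,\cdot\,\rangle$ identifies with the dual of $Z/\sy$. If $j$ annihilates $\sy$, a unique $u_j\in\mathcal U$ makes $j-\Do u_j$ annihilate all of $Z$. By \eqref{eq:recT} a solution is
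\begin{equation}\label{eq:right}
u=u_j+\mathcal I^T(j-\Do u_j)\,.
\end{equation}

\paragraph{Boundary data}
For any smooth variation $b$ of $Q$ we claim that
\begin{equation}\label{eq:dual}
\langle u,b\rangle=0\ \text{ for all }u\in\gm\quad\Longleftrightarrow\quad b=\Ko\xi\ \text{ for some smooth }\xi\,.
\end{equation}
The implication from right to left is again $\Do^T=\Ko$. Conversely, take any $u\in C_c^\infty$ with $\langle u,\Ko\zeta_\alpha\rangle=0$ for all $\alpha$. Equation \eqref{eq:recT} with $j=\Do u$ shows that $u-\mathcal I^T\Do u\in\gm$, whence $\langle u,b-\Ko\mathcal Ib\rangle=0$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So $b-\Ko\mathcal Ib\in\Ko Z$, which proves \eqref{eq:dual}.

\section{Reduced phase space}\label{se:6}

Fix any solution of the constraints on $\Ho\cup\Sigma$ that obeys \eqref{eq:bc} and \eqref{eq:hyp}. Let $\Ta$ be the space of solutions of the linearised constraints with $\delta\mu=0$ on the first leaf, the analogue of a fixed dilaton. This is the tangent space for a generic boundary. Further conditions at the first leaf would not affect the comparison in R3, whose proof uses only variations of compact support.

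Let $\Ta_h\subset\Ta$ be the subspace with $\delta Q=0$ on $\Ho$. Extension by zero embeds $\gm$ in $\Ta_h$. For $u\in\gm$ and $\delta\in\Ta$ equation \eqref{eq:theta} gives
\begin{equation}\label{eq:pair}
\Omega(u,\delta)=\langle u,\delta Q\rangle\,.
\end{equation}

\paragraph{Horizon boundary conditions}
On the surface \eqref{eq:bc} the potential \eqref{eq:theta} is a total variation, so $\Omega_\Ho$ vanishes there. Together with \eqref{eq:pair} and \eqref{eq:dual} this proves the first two results.

\begin{itemize}
\item[R1.] \emph{On $\Ta_h$ one has $\Omega=\Omega_\Sigma$. Every element of $\Ta_h$ that vanishes on $\Sigma$ is gauge, in particular every element of $\gm$.}
\item[R2.] \emph{A perturbation $\delta\in\Ta$ obeys the horizon boundary conditions up to a displacement of $\Ho$ in spacetime if and only if $\Omega(u,\delta)=0$ for all $u\in\gm$.}
\end{itemize}

The displacement may move the end leaves too. The functionals $\Omega(u,\cdot)$ commute by R1, so R2 says that the linearised boundary conditions are, modulo displacements, \emph{equivalent} to a set of first class constraints. This does not follow from the mere fact that the $Q$ commute. They do not commute with $G[\xi]$, and a priori $\gm$ could have been trivial.

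\paragraph{Generic boundary conditions}
It remains to show that these gauge modes exist and were physical before.

\begin{itemize}
\item[R3.] \emph{Between any two leaves there is an infinite-dimensional space of elements of $\gm$. Those elements of $\gm$ that are diffeomorphisms, or null directions of $\Omega$ on $\Ta$, lie in the finite-dimensional space $\{\delta_\zeta P:\zeta\in\sy\}$.}
\end{itemize}

The coordinates $Q$ have $\frac12D(D-1)+n_s=D+n$ components, whereas $\xi$ has $D$ and $\Ko$ has a finite-dimensional kernel. This is the origin of the number \eqref{eq:n}, which is positive because $F\not\equiv0$. Since $\Ko$ is of second order, the Taylor polynomials of degree $r$ of the fields $\Ko\xi$ at a point form a subspace of codimension at least
\begin{equation}
(D+n)\binom{r+D-1}{D-1}-D\binom{r+D+1}{D-1}=\frac{n\,r^{D-1}}{(D-1)!}+O(r^{D-2})\,.
\end{equation}
The range of $\Ko$ therefore has infinite codimension, and \eqref{eq:dual} implies $\dim\gm=\infty$. The same argument applies to every subsegment.

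If $u\in\gm$ is a diffeomorphism $\delta_\xi$, then $\Ko\xi=0$ and so $\xi\in\sy$. Suppose instead that $u$ is a null direction on $\Ta$. Take any $b\in C_c^\infty$ with $\langle\delta_\zeta P,b\rangle=0$ for all $\zeta\in\sy$. By \eqref{eq:ham} the variation $(\delta Q,\delta P)=(b,0)$ violates the constraints by a source that annihilates $\sy$. By \eqref{eq:solve} it can be completed, with some $\delta P\in C_c^\infty$, to an element of $\Ta$. Then \eqref{eq:pair} requires $\langle u,b\rangle=0$. As this holds for all such $b$, the field $u$ is a linear combination of the $\delta_\zeta P$. With \eqref{eq:fin} this proves R3.

\paragraph{Surviving charges}
Let $\Ho'=[t',t'']\times\Le$ be a subsegment, however thin, and let $\sy'$ be its space of residual diffeomorphisms. For $\zeta=(A,B,Y)\in\sy'$ and $\delta\in\Ta_h$ define the angular momentum
\begin{equation}
J_\zeta=\oint\mu\,Y^i\delta\omega_i\,.
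\end{equation}
The only $t$-derivative in \eqref{eq:D} is $\delta\dot\omega$. For any function $\eta(t)$ the equation $\Do\,\delta P=0$ thus implies
\begin{equation}\label{eq:J}
\Do(\eta\,\delta P)=(0,0,-\mu\dot\eta\,\delta\omega)\,,\qquad
\langle\zeta,\Do(\eta\,\delta P)\rangle=-\int_{t'}^{t''}\dd t\,\dot\eta\,J_\zeta\,.
\end{equation}
If $\eta$ is supported inside $\Ho'$ the pairing vanishes, since $\Ko\zeta=0$. Hence $J_\zeta$ is the same on all leaves of $\Ho'$.

\begin{itemize}
\item[R4.] \emph{A perturbation $\delta\in\Ta_h$ can be set to zero for $t\leq t'$, by a gauge transformation that leaves it unchanged for $t\geq t''$ and on $\Sigma$, if and only if the finitely many charges $J_\zeta$, $\zeta\in\sy'$, vanish.}
\end{itemize}

Necessity follows from conservation. For sufficiency let $\eta$ fall from $1$ to $0$ inside $\Ho'$. By \eqref{eq:J} and \eqref{eq:solve} there is a $u$ supported inside $\Ho'$ with $\Do u=\Do(\eta\,\delta P)$. Then $\eta\,\delta P-u$ belongs to $\Ta_h$, agrees with $\delta$ for $t\leq t'$ and vanishes for $t\geq t''$. It is gauge by R1, and subtracting it proves R4. Finitely many charges also obstruct gluing along null hypersurfaces \cite{ACR}. Here the gluing is performed with the leaf metrics and the horizon condition held fixed.

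\paragraph{Finite transformations}
R1--R4 hold in the tangent space at every solution considered. The passage to exact solutions, carried out in appendix \ref{app:B}, uses one more hypothesis.

\begin{itemize}
\item[R5.] \emph{Suppose that all elements of $\sy$ are tangent to the leaves, for instance $\sy=0$. Then each $u\in\gm$ is tangent to a smooth curve of exact solutions of the constraints, all of which obey the same boundary conditions \eqref{eq:bc} and have the same data on $\Sigma$.}
\end{itemize}

The hypothesis holds, for example, if one scalar has a constant boundary value and a momentum that is non-zero on a dense set. Then \eqref{eq:K2} gives $A=0$, equation \eqref{eq:K4} makes $B$ constant on each leaf, and the integrated trace of \eqref{eq:K1} gives $B=0$. An explicit solution of this type in $D=4$, with one massless scalar, is $q=t^2\dd\Omega^2$, $a=t^2$, $\Pi=-k$, $\pi=2$ and $\phi=\omega=\kappa=0$, for $t>0$.

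\section{Conclusions and outlook}\label{se:7}

We have shown that \emph{horizon boundary conditions convert the radiation absorbed by a BH into gauge degrees of freedom.} In 2D dilaton gravity with scalar matter this is an exact statement, and it confirms the conjecture of \cite{BGKV}. In Einstein gravity it holds infinitesimally at every growing spacelike dynamical horizon, for gravitational waves as well as for scalars. Finite transformations have been constructed only under the hypothesis of R5.

The residual diffeomorphisms behave oppositely to the case without flux. A Killing horizon retains the reparametrisations along itself \cite{BGKV}, whereas by \eqref{eq:fin} a dynamical horizon with the conditions \eqref{eq:bc} retains only a finite-dimensional space of diffeomorphisms. The enhancement of gauge symmetry comes from transformations that change the infalling radiation, which is close to the picture of \cite{tHooft}.

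The causal character of the horizon is essential, since it turns boundary conditions into constraints on Cauchy data. We do not claim that other spacelike boundaries cannot show a similar effect. For a horizon, however, this character is dictated by the EOM. In 2D this was seen in section \ref{se:2}. In four dimensions it holds for strictly stable apparent horizons with non-vanishing flux, given the null energy condition \cite{AMS}.

Several cases are not covered: horizons that pass from a spacelike to a null phase, evaporating horizons, and matter with its own gauge symmetry. The first is of special interest, because the operator in \eqref{eq:Adot} acquires a kernel as the flux is switched off, and that limit should connect our results with \cite{BGKV,Adami}. Our analysis is classical and makes no statement about the BH entropy.

\appendix

\section{Decomposition of the constraints}\label{app:A}

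Assume \eqref{eq:bc} and abbreviate $w=\omega+\nabla\ln N$ and $\beta=\kappa+\partial_t\ln N$. The tensor $T_{ab}=K_{ab}-K\gamma_{ab}$ has the components
\begin{equation}
T_{\nu\nu}=h/N\,,\qquad T_{\nu i}=w_i\,,\qquad NT_{ij}=\Pi_{ij}-(\beta-h)q_{ij}\,.
\end{equation}
Its divergence on $\Ho$ is $m_a=(N\mu)^{-1}\partial_b(N\mu T^b{}_a)-\frac12T^{bc}\partial_a\gamma_{bc}$, that is,
\begin{align}
Nm_i&=\dot w_i+hw_i+(\dv\Pi)_i-\nabla_i(\beta-h)-h\nabla_i\ln N\,,\\
Nm_t&=\dot h+h^2+\dv(N^2w)-h\,\partial_t\ln N-\Pi\cdot k+(\beta-h)h\,.
\end{align}
The momentum constraints are $G_3=\pi\cdot\nabla\phi-Nm_i\dd y^i$ and $G_2=\pi\cdot\dot\phi-Nm_t$. With $N^2w=\nabla a+2a\omega$ they become \eqref{eq:G3} and \eqref{eq:G2}.

The Hamiltonian constraint is
\begin{equation}
G_\perp=\frac{|\pi|^2+|\dot\phi|^2}{2N^2}+\frac12|\nabla\phi|^2+V-\frac12\big(R_\gamma+K^2-K_{ab}K^{ab}\big)\,,
\end{equation}
where
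\begin{align}
N^2R_\gamma&=N^2R_q-2N\Delta N-2\dot h+2h\,\partial_t\ln N-h^2-|k|^2\,,\\
N^2(K^2-K_{ab}K^{ab})&=h^2-2\beta h-|\Pi|^2-2N^2|w|^2\,.
\end{align}
The constraint belonging to $\ell=\tau/N+\partial_t/N^2$ is $G_1=G_\perp+G_2/N^2$. The terms $\dot h+h\kappa$ cancel in this sum, and
\begin{equation}
G_1=\frac{|\Pi+k|^2+|\pi+\dot\phi|^2}{2N^2}-\rho+\frac{\Delta N}{N}+|w|^2-\frac{\dv(N^2w)}{N^2}\,.
\end{equation}
The last three terms equal $|\omega|^2-\dv\omega$, which gives \eqref{eq:G1}.

\section{Finite gauge transformations}\label{app:B}

We use the Nash--Moser theorem in the form of \cite[Theorem III.1.1.3]{Hamilton}: if the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses, then the map is locally surjective and has a smooth local right inverse.

Let $\mathcal F$ denote smooth fields on $\Ho$ that vanish to infinite order at both end leaves, graded by the $C^r$ norms. This is a tame space \cite{Hamilton}. Keep $Q$ fixed, and let $P_0$ be the background momenta. The constraint densities $G(P)=\mu(G_1,G_2,G_3)$ define a smooth tame map $P_0+\mathcal F\to\mathcal F$ with derivative $\Do_P$.

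For $A=B=0$ the expressions \eqref{eq:K1}--\eqref{eq:K4} do not depend on $P$. Under the hypothesis of R5 the space $\sy$ of the background is therefore annihilated by $\Ko_P$ for every $P$. The derivative of $\langle\zeta,G(P)\rangle$ then vanishes for $\zeta\in\sy$, so $G$ takes values in the subspace $\mathcal F_0$ of sources that annihilate $\sy$. This subspace is a tame direct summand of finite codimension.

For $P$ near $P_0$ the assumptions \eqref{eq:hyp} persist. Section \ref{se:5} applies with the same $\lambda$, $\Lambda$ and $\mathcal U$, since the required invertibilities are open conditions. All leaf operators and the transposed kernel of \eqref{eq:duh} preserve $\mathcal F$. Hence \eqref{eq:right} defines a right inverse $\mathcal F_0\to\mathcal F$ of $\Do_P$.

This inverse is composed of differential operators, integrations, matrix inversions, the solution of a finite linear system of ordinary differential equations, and the inverses of $(\mathcal E+\lambda\Lambda)^T$ and $\mathcal M_0^*\mathcal M_0+F$. Only the last two need an argument for tameness. Let $\mathcal Q$ be either operator, $m$ its order and $e$ its coefficients. The bound $\|g\|_{H^m(\Le)}\leq C\|\mathcal Qg\|_{L^2(\Le)}$ holds uniformly in $t$ and for $P$ near $P_0$. Fix finitely many vector fields spanning the tangent spaces of $\Le$ and adjoin $\partial_t$. Let $|g|_r$ be the sum of the $L^2_tH^m(\Le)$ norms of all derivatives of $g$ of order at most $r$ along these fields. Commuting the derivatives with $\mathcal Q$ gives
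\begin{equation}
|g|_r\leq C_r\Big(\|\mathcal Qg\|_{C^r}+\sum_{i=1}^r(1+\|e\|_{C^i})\,|g|_{r-i}\Big)\,.
\end{equation}
Induction and interpolation of the $C^r$ norms lead to
\begin{equation}
|g|_r\leq C'_r\big(\|\mathcal Qg\|_{C^r}+\|e\|_{C^r}\|\mathcal Qg\|_{C^0}\big)\,,
\end{equation}
which is a tame estimate by Sobolev embedding. The identity $\mathcal Q_1^{-1}-\mathcal Q_2^{-1}=\mathcal Q_1^{-1}(\mathcal Q_2-\mathcal Q_1)\mathcal Q_2^{-1}$ shows that the dependence on $P$ is smooth, with tame derivatives. The family \eqref{eq:right} is thus smooth tame.

Now let $u\in\gm$, and for $W\in\mathcal F$ put $v=u+\varepsilon W$. Since $G(P_0)=0$ and $\Do_{P_0}u=0$, the map
\begin{equation}
\Psi(\varepsilon,W)=\varepsilon^{-2}G(P_0+\varepsilon v)
=\Do_{P_0}W+\int_0^1\dd z\,(1-z)\,G''(P_0+z\varepsilon v)(v,v)
\end{equation}
is smooth tame also at $\varepsilon=0$, with values in $\mathcal F_0$. Its derivative with respect to $W$ is $\Do_{P_0+\varepsilon v}$. By \eqref{eq:right} there is a $W_0$ with $\Psi(0,W_0)=0$. The Nash--Moser theorem applied to $(\varepsilon,W)\mapsto(\varepsilon,\Psi)$ near $(0,W_0)$ provides a smooth curve $W(\varepsilon)$ on which $\Psi$ vanishes. Then
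\begin{equation}
P(\varepsilon)=P_0+\varepsilon u+\varepsilon^2W(\varepsilon)
\end{equation}
solves the constraints exactly. It agrees with $P_0$ to infinite order at $t_2$ and therefore joins smoothly to the unchanged data on $\Sigma$. This proves R5.

\end{document}
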